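\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\av}[1]{\langle #1\rangle}

\title{\Large Sharp Asymptotics and a Critical Frequency for the\\ Maximal Canards of a Forced van der Pol Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine the parameter interval in which the periodically forced van der Pol equation has primary maximal canards and maximal torus canards. Burke, Desroches, Granados, Kaper, Krupa and Vo gave $b\exp(-\omega^2/2\eps)$ for its half-width, where the forcing amplitude $b$ is $\cO(\sqrt\eps)$ at low frequencies $\omega$ and $\cO(\eps)$ at higher ones. We prove that the half-width is asymptotic to $b\Lambda(\omega)\exp(-A(\omega)/\eps)$, with
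$A(\omega)=\frac14\omega^2+\frac23-\frac23\re(1-i\omega)^{3/2}$ and an explicit prefactor $\Lambda$, and that there are exactly two such canards inside the interval. The earlier formula is asymptotically correct precisely when $\omega=o(\eps^{1/4})$. Our result is uniform from $\omega=0$ up to any frequency below the root $\omega_c\approx1.678$ of $A(\omega)=4/3$. It allows amplitudes independent of $\eps$ at low frequencies, and amplitudes up to $\eps^{-1/4}$, apart from logarithms, at high frequencies. The frequency $\omega_c$ is sharp: from $\omega_c$ on, both the width of the interval and the number of canards depend on the choice of Fenichel manifolds. The proofs use a boundary value problem at low frequencies, and continuation of the invariant manifolds to a resonance in complex time at high frequencies.

\vspace{8pt}\noindent\textbf{Keywords}\quad canards, torus canards, exponentially small splitting, complex time, Melnikov theory

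\vspace{8pt}\noindent\textbf{AMS subject classifications}\quad 34E17, 34E15, 34C45, 34M60
\end{abstract}

\section{Introduction}\label{sec:intro}

The forced van der Pol equation is one of the simplest models in which the canards of folded singularities \cite{Bold,SW,VW} and the torus canards of neuronal dynamics \cite{Benes,Kramer,Vo} both occur. We write it as
\begin{equation}\label{fvdp}
\eps\dot x=y-f(x),\qquad \dot y=-x+a+b\cos\theta,\qquad \dot\theta=\nu:=\omega/\eps .
\end{equation}
Here $f(x)=\frac13x^3-x$ and $0<\eps\ll1$. The dot refers to the slow time, and $\omega>0$ is the forcing frequency on the fast time scale. For $b=0$, the attracting and repelling slow manifolds connect across the fold $x=1$ at a single value $a\approx1-\eps/8$ \cite{BCDD,KS}. Forcing opens this value into an interval $[a_-,a_+]$, whose endpoints are folds of maximal canards.

The main result of Burke, Desroches, Granados, Kaper, Krupa and Vo \cite[Theorems 1.1 and 1.2, Corollary 1.3]{Burke} is the formula
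\begin{equation}\label{old}
a_\pm=1-\frac\eps8\pm b\exp\Big(-\frac{\omega^2}{2\eps}\Big).
\end{equation}
It is stated for $b=\cO(\sqrt\eps)$ when $\omega=\cO(\eps)$, and for $b=\cO(\eps)$ when $\omega=\cO(\sqrt\eps)$ or $\omega=\cO(1)$. Wang, Vo and Kaper \cite{WVK} extended the first two cases to general forced planar systems, with the same amplitudes and an additive error $\cO(\eps^{3/2})$. Both articles rely on a first-order Melnikov calculation in a blow-up chart. At high frequencies the remainder in that calculation is far larger than the exponential in \eqref{old}, and we know of no earlier proof of an asymptotic formula for $a_+-a_-$ there. In this article we prove such a formula, and it differs from \eqref{old}.

The persistent manifolds are unique only up to exponentially small terms, so we first say which ones we allow. Fix compact intervals $J_a\subset(1,\infty)$ and $J_r\subset(-1,1)$, interior points $x_a$ and $x_r$ of them, and a large constant $M$. An \emph{admissible pair} consists of two surfaces
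\[
S_j^\eps=\{y=f(x)+\eps W^j(x,\theta,a):\ x\in J_j,\ \theta\in\mathbb S^1\},\qquad j\in\{a,r\},
\]
defined for $|a-1|\le1+b$, tangent to \eqref{fvdp}, and satisfying $\|W^j\|_{C^3}\le M(1+b)$. By Fenichel's theorem \cite{Fenichel}, compact normally hyperbolic pieces of $\{y=f(x)\}$ persist as locally invariant graphs, with any prescribed finite smoothness in $(x,\theta)$ and in the small parameters $(\eps,\eps a,\eps b)$. Hence admissible pairs exist for all the parameters considered below.

A \emph{maximal canard} is an orbit segment that runs from $S_a^\eps\cap\{x=x_a\}$ to $S_r^\eps\cap\{x=x_r\}$ through the slab $x_r<x<x_a$. For $\omega\le\sqrt\eps$, we call it \emph{primary} if $|(x+1)\dot x+1|\le\delta_0$ along it, where $\delta_0$ is a small constant fixed in Section~\ref{sec:low}. This says that its speed is close to that of the unforced singular canard, and it excludes the weak and secondary canards. For $\omega>\sqrt\eps$, the forcing may make $\dot x$ change sign. There we call a maximal canard \emph{primary}, or a \emph{maximal torus canard}, if it does not return to $x=1+\sqrt\eps$ after reaching $x=1-\sqrt\eps$.

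We will show that, as $a$ ranges over $|a-1|\le1+b$, the primary maximal canards form a single family. It is indexed by the forcing phase $\phi\in\mathbb S^1$ at a section near the fold, and the member with phase $\phi$ occurs at $a=\mathfrak a(\phi)$. We call $\mathfrak a$ the \emph{canard function} of the pair, and put $a_-=\min\mathfrak a$ and $a_+=\max\mathfrak a$.

With $x_*=\sqrt{1-i\omega}$ (principal branch), define
\begin{align}
A(\omega)&=\frac{\omega^2}4+\frac23-\frac23\re x_*^3=\frac{\omega^2}2-\frac{\omega^4}{64}+\cO(\omega^6),\label{A}\\
\Lambda(\omega)&=\Big|\frac{2}{x_*(1+x_*)}\Big|^{1/2}\exp\Big(\re\int_1^{x_*}(x^2-x_*^2)\,\frac{x^2+4x+7}{8(x+1)^2}\,dx\Big)=1+\cO(\omega^2),\label{Lambda}
\end{align}
where the integral is along the line segment. The formula that we establish is
\begin{equation}\label{main}
\mathfrak a(\phi)=a_0-b\,\Lambda(\omega)\,e^{-A(\omega)/\eps}\big[\cos(\phi-\phi_0)+\mathcal E(\phi)\big],\qquad \|\mathcal E\|_{C^2}\le C(\mu+\sqrt\eps),
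\end{equation}
where $a_0$ and $\phi_0$ do not depend on $\phi$, and $\mu$ is a scaled amplitude. For small $\mu$ and $\eps$, it implies that $\mathfrak a$ has exactly two critical points, both nondegenerate. Thus there are exactly two primary maximal canards for $a_-<a<a_+$, one at each fold, and none otherwise, and
\begin{equation}\label{folds}
a_\pm=a_0\pm b\,\Lambda(\omega)\,e^{-A(\omega)/\eps}\big(1+\cO(\mu+\sqrt\eps)\big).
\end{equation}

\begin{theorem}\label{thm:low}
{\bf Low- and intermediate-frequency forcing.}
There are $\delta,\eps_0,C>0$ such that, if
\[
0<\eps<\eps_0,\qquad 0<\omega\le\sqrt\eps,\qquad \eps^M\le b\le M,\qquad \mu:=b\omega/\eps\le\delta,
\]
then every admissible pair has a canard function, and it satisfies \eqref{main} with $a_0=1-\frac\eps8+\cO(\eps^{3/2}+\mu^2\sqrt\eps)$.
\end{theorem}

For $\omega=\cO(\eps)$, this allows $b$ to be independent of $\eps$. The existence of canards near individual folded singularities is known in that setting \cite{SW,VW}; the theorem adds the location of the folds and a count which is uniform in the parameters. The lower bound on $b$ keeps the effect of the forcing above the ambiguity in the manifolds.

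At higher frequencies, that ambiguity competes with the splitting. Its exponent is
\[
V(x)=\int_1^x(s^2-1)(s+1)\,ds,
\]
which increases from $0$ to $4/3$ as $x$ moves along the repelling branch from $1$ to $-1$. The function $A$ increases from $0$ to $\infty$, and we define $\omega_c\approx1.678$ by $A(\omega_c)=4/3$. Throughout, $\ell=\log(1/\eps)$. The following is our main result.

\begin{theorem}\label{thm:high}
{\bf Intermediate- and high-frequency forcing.}
Let $0<\omega_1<\omega_c$, and let $V(x_a)$ and $V(x_r)$ exceed $A(\omega_1)$. There are $\delta,\eps_0,C>0$ such that, if
\[
0<\eps<\eps_0,\qquad \sqrt\eps<\omega\le\omega_1,\qquad b\ge\eps^M,\qquad \mu:=\ell^8\eps^{1/4}\omega^{-3/2}\,b\le\delta,
\]
then every admissible pair has a canard function, and it satisfies \eqref{main} with $a_0=1-\frac\eps8+\cO(\ell\eps^2+\mu^2\eps/\omega)$. Moreover, for $a\notin[a_-,a_+]$ there are no maximal canards at all, primary or not.
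\end{theorem}

Since $\omega-A'(\omega)=\frac\omega2(1-1/\re x_*)$, the difference $\frac12\omega^2-A(\omega)$ is positive and of exact order $\omega^4$ on $(0,\omega_c]$. The two theorems therefore give the following comparison with \eqref{old}.

\begin{corollary}\label{cor}
{\bf One formula for all frequencies below $\omega_c$.}
Let $\omega_1,x_a,x_r$ be as in Theorem~\ref{thm:high}. As $\eps\to0$,
\[
a_+-a_-=2b\,\Lambda(\omega)\,e^{-A(\omega)/\eps}(1+o(1)),
\]
uniformly for $0<\omega\le\omega_1$ and $\eps^M\le b\le\sqrt\eps\,\ell^{-9}$. The same holds for every fixed $b>0$ and fixed $\omega\in(0,\omega_1]$. This width is asymptotic to the one in \eqref{old} if and only if $\omega=o(\eps^{1/4})$.
\end{corollary}

Thus the qualitative picture in \cite[Corollary 1.3]{Burke} is correct below $\omega_c$, but for fixed $\omega$ the width given there is too small by an exponentially large factor. The splitting is produced at the complex point $x_*$, where the fast eigenvalue $1-x^2$ equals $i\omega$. For $\omega$ of order one, this point is far from the fold, and $f$ cannot be replaced there by its quadratic part. The exponents are nevertheless close (for example, $A(1)\approx0.488$), which is consistent with the numerical agreement reported in \cite{Burke}.

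The restriction $\omega<\omega_c$ cannot be removed.

\begin{theorem}\label{thm:beyond}
{\bf Forcing at or above the critical frequency.}
Fix $\omega\ge\omega_c$, $b>0$, and $B_0$ with $\max_{J_r}V<B_0<4/3$, and let $M$ be large enough. For each sufficiently small $\eps$, there is a number $a_0$ with the following property. For every real function $\psi$ with $\|\psi\|_{C^3(\mathbb S^1)}\le1$, some admissible pair has the canard function $a_0+e^{-B_0/\eps}\psi$.
\end{theorem}

In particular, the interval may then be a single point at which the manifolds coincide, or it may carry any prescribed even number of maximal torus canards.

Several of our tools are borrowed. Integration along level curves in complex time comes from the theories of delayed loss of stability and of overstability \cite{BFSW,Neishtadt}, and the role of resonances in periodic delay problems was studied in \cite{NST,Su}. From the theory of separatrix splitting \cite{BCS,BFGS,DS,Sauzin} we take the parametrization by time and phase, the use of different base points for different Fourier modes, and the linear equation for the difference of two manifolds. Justifying a Melnikov formula through an upper bound for complex amplitudes is an idea found in \cite{Gelfreich,HMS}. In the separatrix problems the exponent is set by a singularity of the unperturbed orbit. Here that orbit is regular at the relevant point, the point moves with $\omega$, and the manifolds are not unique.

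The article is organized as follows. Theorem~\ref{thm:low} is proved in Section~\ref{sec:low}. In Section~\ref{sec:complex}, we construct holomorphic invariant manifolds that reach the resonance. In Section~\ref{sec:split}, we compute their splitting and prove Theorem~\ref{thm:high}. Theorem~\ref{thm:beyond} is proved in Section~\ref{sec:beyond}, and Section~\ref{sec:disc} lists some open questions.

The positive constants $c,C$ may change from line to line, but they depend only on the quantities held fixed in the theorems. We write $g\asymp h$ for $ch\le g\le Ch$, and we call a quantity \emph{polynomially bounded} if it is $\cO(\eps^{-C})$. The mean of $g$ over $\theta$ is $\av g$.

\section{The Canard Function for Low and Intermediate Frequencies}\label{sec:low}

In this section, we recast the primary maximal canards as solutions of a boundary value problem, and we prove Theorem~\ref{thm:low}.

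\subsection{The Unforced Singular Canard}

For $a=1$ and $b=\eps=0$, the reduced flow is $\dot x=-1/(x+1)$. Its solution through the fold is $x_0(t)=s(t)-1$, where $s(t)=\sqrt{4-2t}$. With primes denoting derivatives, put
\begin{equation}\label{basic}
w=x_0'=-\frac1s,\qquad p=f'(x_0)=s(s-2),\qquad P=-\int_0^tp=V(x_0)=\frac{s^4}4-\frac{2s^3}3+\frac43 .
\end{equation}
These functions are holomorphic on $\mathbb C\setminus[2,\infty)$. They satisfy $pw=1-x_0$, $p'=-2+2/s$ and $P=\frac12t^2+\cO(t^3)$. We also write $\Omega=\omega/\sqrt\eps$.

\subsection{A Boundary Value Problem}

Assume the hypotheses of Theorem~\ref{thm:low}, and let $\kappa=\mu+\sqrt\eps$. We use $t$ as a coordinate through $x=x_0(t)$, and we define $t_a<0<t_r$ by $x_0(t_j)=x_j$. Along a primary maximal canard, $\dot t=-(x+1)\dot x$ is positive, and $Z=\frac12(\dot t^2-1)$ is a function of $t$ with $|Z|\le2\delta_0$. Let $\phi$ be the value of $\theta$ at $t=0$, and write $a=1-b\cos\phi+\sqrt\eps\lambda$. The equation $\eps\ddot x+f'(x)\dot x+x=a+b\cos\theta$ becomes
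\begin{equation}\label{bvp}
\eps Z'+pZ+\sqrt\eps\,s\lambda=g,\qquad Z(t_a)=c_a,\qquad Z(t_r)=c_r,
\end{equation}
where
\begin{equation}\label{data}
\begin{aligned}
g&=p\big(1+Z-\sqrt{1+2Z}\big)-bs(\cos\theta-\cos\phi)-\eps s^{-2}(1+2Z),\\
\theta(t)&=\phi+\nu\int_0^t(1+2Z)^{-1/2},\qquad
c_j=\tfrac12\big[(x_j+1)^2W^j(x_j,\theta(t_j),a)^2-1\big].
\end{aligned}
\end{equation}
Let $E(t)=e^{|t|/\sqrt\eps}$. In this section, we measure solutions and data by
\[
\|Z,\lambda\|_n=\sup\frac{|Z|}{E^n}+|\lambda|,\qquad
[g,c_a,c_r]_n=\sup\frac{|g|}{(\sqrt\eps+|t|)E^n}+\sum_j\frac{|c_j|}{E(t_j)^n}.
\]

\begin{lemma}\label{lem:lin}
For given continuous $g$ and numbers $c_j$, problem \eqref{bvp} has a unique solution $(Z,\lambda)$. It satisfies $\|Z,\lambda\|_n\le C[g,c_a,c_r]_n$ for $n=0,1,2$.
\end{lemma}

\begin{proof}
Multiplying by $e^{-P/\eps}$ and integrating over $[t_a,t_r]$ gives the solvability condition
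\begin{equation}\label{lambda}
\sqrt\eps\,\lambda\int se^{-P/\eps}=\int ge^{-P/\eps}+\eps c_ae^{-P(t_a)/\eps}-\eps c_re^{-P(t_r)/\eps}.
\end{equation}
This determines and bounds $\lambda$. We then integrate from $t_a$ for $t\le0$ and from $t_r$ for $t\ge0$. For $\tau$ between $t$ and $t_j$, we have $P(\tau)-P(t)\ge c(\tau^2-t^2)$. The bound on $Z$ follows, because $e^{(P(t)-P(t_j))/\eps}\le (E(t)/E(t_j))^n$ and
\[
\frac1\eps\int_{|t|}^\infty(\sqrt\eps+\tau)\exp\Big(-c\,\frac{\tau^2-t^2}\eps+n\,\frac{\tau-|t|}{\sqrt\eps}\Big)d\tau\le C.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:low}}

{\bf Step 1. Existence and uniqueness.} Each $W=W^j$ satisfies
\[
\eps WW_x+\omega W_\theta+(x^2-1)W=a-x+b\cos\theta .
\]
Hence $(x+1)W=-1+\cO(|a-1+b\cos\theta|+\sqrt\eps)$. Differentiating twice in $\theta$ gives $W_{\theta\theta}=\cO(b+\sqrt\eps)$. Differentiating once then gives $W_\theta=\cO(b+\eps)$, so that $\nu W_\theta=\cO(\kappa)$.

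Fix $\phi$, and map $(Z,\lambda)$ to the solution of \eqref{bvp} with data \eqref{data}. On the convex set where $|Z|\le2\delta_0$ and $|a-1|\le1+b$, this map has Lipschitz constant $C(\delta_0+\kappa)$ in $\|\cdot\|_0$. Its value at the origin is $\cO(\kappa)$. We fix $\delta_0$ small, and then take $\delta$ and $\eps_0$ small. The map has exactly one fixed point in this set, and $\|Z,\lambda\|_0\le C\kappa$ there. At the fixed point $W^j<0$, so the squared boundary conditions do place the endpoints on $S^\eps_j$. Thus each phase $\phi$ carries exactly one primary maximal canard, and $\mathfrak a(\phi)=1-b\cos\phi+\sqrt\eps\lambda(\phi)$. By the implicit function theorem, $(Z,\lambda)$ is $C^2$ in $\phi$.

\medskip\noindent
{\bf Step 2. Dependence on the phase.} Let $\partial=\partial_\phi$ and $N_n=\|\partial^nZ,\partial^n\lambda\|_n$. From \eqref{data}, we have $|\theta-\phi-\nu t|\le C\kappa\nu|t|$ and
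\[
|\partial\theta-1|\le C\nu\min(|t|,\sqrt\eps)\,EN_1,\qquad
|\partial^2\theta|\le C\nu\min(|t|,\sqrt\eps)\,E^2(N_2+N_1^2).
\]
Let $g_0=-bs(\cos(\phi+\nu t)-\cos\phi)$, so that $[\partial^ng_0,0,0]_n\le C\mu$. We differentiate \eqref{data} and use $b\nu=\mu$, $\nu\sqrt\eps\le1$ and $\nu W_\theta=\cO(\kappa)$. For $n=1$, this gives
\begin{equation}\label{diffdata}
[\partial^n(g-g_0),\partial^nc_a,\partial^nc_r]_n\le C\kappa(\mu+N_n)+Ce^{-c/\sqrt\eps}.
\end{equation}
By Lemma~\ref{lem:lin}, $N_1\le C(\mu+e^{-c/\sqrt\eps})$. For $n=2$, the additional terms are $\cO(N_1^2+\kappa N_1)$. Hence \eqref{diffdata} holds for $n=2$, and $N_2$ obeys the same bound as $N_1$. If $\lambda_0$ corresponds to the data $(g_0,0,0)$, it follows that $\partial^n(\lambda-\lambda_0)=\cO(\kappa\mu+e^{-c/\sqrt\eps})$ for $n=1,2$.

\medskip\noindent
{\bf Step 3. The leading term.} By \eqref{lambda} and Laplace's method,
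\[
\mathfrak a=1-b\re(\mathcal Me^{i\phi})+\sqrt\eps(\lambda-\lambda_0),\qquad
\mathcal M=\frac{\int se^{i\nu t-P/\eps}}{\int se^{-P/\eps}}=e^{-\Omega^2/2}+\cO(\sqrt\eps).
\]
The first two derivatives of $\sqrt\eps(\lambda-\lambda_0)$ are $\cO(b\kappa)$, since $\sqrt\eps\mu\le b$ and $b\ge\eps^M$. Its value is $-\eps/8+\cO(\sqrt\eps\kappa^2)$, by \eqref{lambda} and $g-g_0=-\eps s^{-2}+\cO(\kappa^2(\sqrt\eps+|t|))$. Finally, $\Lambda e^{-A/\eps}=e^{-\Omega^2/2}(1+\cO(\eps))$ for $\Omega\le1$. This proves Theorem~\ref{thm:low}.\qed

\section{Invariant Manifolds in Complex Time for Intermediate and High Frequencies}\label{sec:complex}

From now on, $\omega$ is bounded and $\Omega>1$. In this section, we construct attracting and repelling invariant surfaces $x=X(t,\theta)$, $y=Y(t,\theta)$ on which the flow is $\dot t=1$, $\dot\theta=\nu$. With $D=\partial_t+\nu\partial_\theta$, this means
\begin{equation}\label{param}
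\eps D^2X+Df(X)+X=a+b\cos\theta,\qquad Y=f(X)+\eps DX .
\end{equation}

\subsection{The Resonance and the Complex Domains}

Write $\sigma=\im t$. Since $\re x_0>-1$, the zero set of $\re p$ in the cut plane is the curve $\Gamma$ given by
\[
\gamma(\lambda)=1+\tfrac i2\lambda-\sqrt{1-i\lambda}\quad(\lambda\in\mathbb R),\qquad x_0(\gamma(\lambda))=\sqrt{1-i\lambda},\qquad p(\gamma(\lambda))=-i\lambda .
\]
We have $\im\gamma=A'$ and $\gamma'=\frac i2(1+(1-i\lambda)^{-1/2})$. Hence $\frac12\le A''\le1$, and $\Gamma$ is a graph over the $\sigma$-axis with slope at most $\frac12$. Let $\xi(t)$ be the horizontal distance from $\Gamma$ to $t$, counted positive on the right. On $\Gamma$, we have $\re p'\le-1$. Therefore, on compact subsets of the cut plane,
\begin{equation}\label{rep}
-\re p(t)/\xi(t)\asymp1 .
\end{equation}

The $k$th Fourier mode of a solution of $(\eps D+p)u=0$ is a multiple of $e^{P_k/\eps}$, where $P_k=P-ik\omega t$. Along $\Gamma$,
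\[
\frac d{d\lambda}\re P_1(\gamma(\lambda))=(\omega-\lambda)A''(\lambda).
\]
So $\re P_1(\gamma(\lambda))$ increases from $0$ to $A(\omega)$ on $[0,\omega]$. The endpoint $\gamma(\omega)$ is the resonance, where $x_0=x_*$. We set
\[
t_*=\gamma(\varpi),\qquad \sigma_*=\im t_*,\qquad B=\re P_1(t_*)=\re P(t_*)+\omega\sigma_* .
\]
For Theorem~\ref{thm:high}, we take $\varpi=\omega$, so that $B=A(\omega)$. For Theorem~\ref{thm:beyond}, we take a fixed $\varpi\in(0,\omega)$ with $B<4/3$. In both cases, $\sigma_*\asymp\omega$ and $B\asymp\omega^2$.

Choose constants $I_j\ge\max(B,\max_{J_j}V)+c$ with $I_r<4/3$, and define
\begin{align*}
\mathcal D^a&=\{|\sigma|\le\sigma_*+4\sqrt\eps,\ \ \re P+\tfrac12\omega|\sigma|\le I_a,\ \ \xi\le10\sqrt\eps\},\\
\mathcal D^r&=\{|\sigma|\le\sigma_*+4\sqrt\eps,\ \ \re P+\tfrac12\omega|\sigma|\le I_r,\ \ \xi\ge-10\sqrt\eps\}.
\end{align*}
By \eqref{basic}, $\re P\ge4/3$ on the cut, and $\re P\to\infty$ at both ends of any horizontal strip. So both domains lie in a fixed compact subset of the cut plane.

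The \emph{outer edge} of $\mathcal D^j$ is the set where $\re P+\frac12\omega|\sigma|=I_j$. On $\Gamma\cap\mathcal D^j$ this function is at most $B+C\sqrt\eps$, so $|\xi|\ge c$ on the outer edge. By \eqref{rep}, the edge is a uniformly Lipschitz graph over $\sigma$. Each $t\in\mathcal D^j$ is joined to a point $\hat t$ of the edge by a horizontal segment in $\mathcal D^j$.

With $\sigma_+=\sigma_*+20\sqrt\eps$, we introduce the weights
\[
\rho(\sigma)=\sqrt{\frac{\sigma_+-\sigma}{\sigma_++\sigma}},\qquad
m(\sigma)=\frac{\sigma_+}{\sqrt{\sigma_+^2-\sigma^2}},\qquad
d(t)=\min\big(\sqrt\eps+|\xi(t)|,\ \omega+|t-\hat t|\big).
\]
The weight $\rho$ balances the resonant Fourier mode against the nonresonant one, and this is what permits large amplitudes. For $|\sigma|\le\sigma_*+4\sqrt\eps$,
\begin{equation}\label{weights}
\Big|\frac{\rho'}\rho\Big|,\ \Big|\frac{m'}m\Big|\le\frac1{16\sqrt\eps}\le\frac\nu{16},\qquad
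\rho^{\pm1}\le2m,\qquad 1\le m^2\le C\Omega,\qquad \int m^2d\sigma\le C\omega\ell .
\end{equation}
Let $g=\sum g_k(t)e^{ik\theta}$, with coefficients continuous on $\mathcal D^j$ and holomorphic inside. Put
\[
|g|_t=\sum_k|g_k(t)|\,\rho(\sigma)^ke^{5|k|},\qquad
\|g\|_{n,l}=\sup_{t\in\mathcal D^j}\frac{d(t)^l\,|g|_t}{m(\sigma)^n},\qquad \|g\|_n=\|g\|_{n,0}.
\]
The norm $|\cdot|_t$ is submultiplicative, and it bounds $|g(t,\theta)|$ for $|\im\theta+\log\rho(\sigma)|\le5$.

\subsection{Linear Estimates}

Let $\tau_k$ be the upper end, the real point, or the lower end of the outer edge, according as $k>0$, $k=0$, or $k<0$. Right inverses of $\eps D+p$ and of $D$ are given by
\[
(\cG g)_k(t)=\frac1\eps\int_{\tau_k}^te^{(P_k(t)-P_k(\tau))/\eps}g_k(\tau)\,d\tau,\qquad
(\cJ g)_k(t)=\int_{\tau_k}^te^{-ik\nu(t-\tau)}g_k(\tau)\,d\tau .
\]

\begin{lemma}\label{lem:ops}
For $n=0,1,2$ and $l=0,1$,
\[
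\|\cG g\|_{n,l+1}\le C\|g\|_{n,l},\qquad \|\cJ g\|_n\le C\ell\|g\|_{n,1},\qquad \|\cJ g\|_n\le C\eps^{-1/2}\|g\|_{n,2}.
\]
In addition, $\|\cG\sin\theta\|_1\le C/\omega$.
\end{lemma}

\begin{proof}
We integrate along the outer edge to $\hat t$, and then horizontally to $t$.

Let $\tau$ lie on the first part, at height $\sigma'$. Then $k(\sigma'-\sigma)\ge0$ and $\re(P(\hat t)-P(\tau))=\frac12\omega(|\sigma'|-|\sigma|)$. For $k\ne0$, \eqref{weights} gives
\[
\big|e^{(P_k(\hat t)-P_k(\tau))/\eps}\big|\,\frac{\rho(\sigma)^k\,m(\sigma')^n}{\rho(\sigma')^k\,m(\sigma)^n}
\le e^{-\nu|\sigma-\sigma'|(\frac{15}{16}|k|-\frac12-\frac18)}\le e^{-\nu|\sigma-\sigma'|/4}.
\]
The final bound also holds for $k=0$, because then $|\sigma'|\le|\sigma|$. For the kernel of $\cJ$, the corresponding product is at most $1$. These bounds are independent of $k$, so we may sum under the integral. The edge has length $\cO(\omega)$, and $d\asymp\omega$ on it. Hence
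\[
|\cG g|_{\hat t}\le Cm^n\omega^{-l-1}\|g\|_{n,l}\quad(l=0,1),\qquad |\cJ g|_{\hat t}\le Cm^n\omega^{1-l}\|g\|_{n,l}\quad(l=1,2).
\]

On the horizontal part, $\rho$ and $m$ are constant and $|e^{-ik\nu(t-\tau)}|=1$. The estimates for $\cJ$ follow from $\int d^{-1}\le C\ell$ and $\int d^{-2}\le C\eps^{-1/2}$. For $\cG$, put $q=|t-\tau|\,d(t)/\eps$. The segment passes $\Gamma$ by at most $10\sqrt\eps$, so \eqref{rep} gives
\[
\re(P(t)-P(\tau))\le C\eps-c|t-\tau|(\sqrt\eps+|\xi(t)|)\le\eps(C-cq).
\]
Also $d(t)\le(1+q)d(\tau)$, since $d\ge\sqrt\eps$ and $d$ is $1$-Lipschitz on the segment. Integrating $(1+q)^le^{-cq}$ in $\tau$ yields the factor $\eps/d(t)$. The same two inequalities at $\tau=\hat t$ control the term coming from the edge. This proves the estimate for $\cG$.

Finally, let $\cG e^{i\theta}=G_1(t)e^{i\theta}$ and $\varsigma=\sigma_+-\sigma$. We claim that $|G_1|\le C/\varsigma$. The preceding argument without weights gives $|G_1(\hat t)|\le C/\omega$ and $|G_1|\le C/\sqrt\eps$. This settles the case $\varsigma\le40\sqrt\eps$. Otherwise,
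\[
|p+i\omega|=|x_0-x_*|\,|x_0+x_*|\ge c|t-\gamma(\omega)|\ge c\varsigma
\]
on the horizontal segment. The function $G_1-(p+i\omega)^{-1}$ is $\cO(1/\varsigma)$ at $\hat t$, and its image under $\eps\partial_t+p+i\omega$ is $\cO(\eps/\varsigma^2)$. By the horizontal estimate, it is $\cO(1/\varsigma+\sqrt\eps/\varsigma^2)$, which proves the claim. Since $\rho/\varsigma=m/\sigma_+$, we obtain $\|\cG e^{i\theta}\|_1\le C/\omega$. The mode $e^{-i\theta}$ is symmetric.
\end{proof}

Up to a term of order $\eps$, the linearization of \eqref{param} at $x_0$ is
\[
Lu=D(\eps D+p)u+(1-\eps w''/w)u=w^{-1}(\eps D+p)\big(w^2D(u/w)\big).
\]
The factorization follows from $(pw)'=-w$. Define
\[
\mathcal Sg=w\,\cJ\big(w^{-2}\cG(wg)\big),\qquad \mathcal Tg=\cG g-\mathcal S\big((1-\eps w''/w)\cG g\big).
\]
Then $L\mathcal Sg=g$ and $L\mathcal Tg=Dg$. Lemma~\ref{lem:ops} gives $\|\mathcal Sg\|_n\le C\eps^{-1/2}\|g\|_{n,1}$ and
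\begin{equation}\label{ST}
\|\mathcal Sg\|_n\le C\ell\|g\|_n,\qquad \|\mathcal Tg\|_n\le C\eps^{-1/2}\|g\|_n,\qquad \|\mathcal T\sin\theta\|_1\le C\ell/\omega .
\end{equation}

\subsection{Construction of the Manifolds}

Let $\alpha=a-1+\eps/8$, and put
\[
h(t)=\int_0^t\frac{s^2+2s+4}{8s^3},\qquad \hat x=x_0+\eps wh,\qquad \hat y=f(\hat x)+\eps\hat x'.
\]
Because $pwh'=-\frac18-w'$, the residual $R=\hat y'+\hat x-1+\eps/8$ is $\cO(\eps^2)$. We allow complex parameters with
\[
|\alpha|\le\alpha_*:=\frac{\eps}{\omega\ell^3},\qquad |b|\le b_*:=\frac{\omega^{3/2}}{\eps^{1/4}\ell^3}.
\]
Set $\beta=\ell^{-2}\sqrt{\eps/\Omega}$, $\beta_1=\beta m$ and $\beta_2=\ell\alpha_*m^2$. Then $\beta_2/\beta_1=m/\sqrt\Omega$, and
\begin{equation}\label{betas}
\beta_1\le C\sqrt\eps\,\ell^{-2},\qquad \sqrt\eps\,\beta_1+\beta_1^2/\sqrt\eps\le C\beta_2,\qquad \beta_2\le C\beta_1 .
\end{equation}

\begin{proposition}\label{prop:man}
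Equation \eqref{param} has solutions $X^j=\hat x+u^j$ on $\mathcal D^j$, $j\in\{a,r\}$, which are holomorphic in $(\alpha,b)$, real for real arguments, and satisfy
\[
|u^j|_t\le C\beta_1,\qquad |\av{u^j}|\le C\beta_2 .
\]
At $b=0$, the function $u^j$ is independent of $\theta$ and is $\cO(\ell(|\alpha|+\eps^2))$, and $\partial_bu^j$ contains only the modes $k=\pm1$.
\end{proposition}

\begin{proof}
Let $N(u)=f(\hat x+u)-f(\hat x)-pu=(\hat x^2-x_0^2)u+\hat xu^2+\frac13u^3$. It suffices to solve
\begin{equation}\label{fix}
u=\frac b\nu\,\mathcal T\sin\theta+\mathcal S\Big(\alpha-R-\eps\frac{w''}wu\Big)-\mathcal TN(u).
\end{equation}
By \eqref{ST}, the right side at $u=0$ is $\cO(\beta)$ in $\|\cdot\|_1$. On a ball $\|u\|_1\le C\beta$, we have $|u|_t\le C\sqrt\eps\ell^{-2}$. So the Lipschitz constant there is $\cO(\ell^{-2})$, in both $\|\cdot\|_1$ and $\|\cdot\|_0$. Iteration from $0$ gives a fixed point which is holomorphic in the parameters.

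The first term in \eqref{fix} has mean zero. The others are $\cO(\ell\alpha_*+\sqrt\eps\beta+\beta^2/\sqrt\eps)=\cO(\ell\alpha_*)$ in $\|\cdot\|_2$, which bounds $\av u$. The bound at $b=0$ follows from \eqref{fix} in $\|\cdot\|_0$. The remaining assertions hold because $\mathcal S$ and $\mathcal T$ preserve Fourier modes and commute with complex conjugation.
\end{proof}

For real arguments, Cauchy's inequality on discs of radius $c\sqrt\eps$ gives $X^j_t=w+\cO(\ell^{-2})<0$ away from the ends of $\mathcal D^j\cap\mathbb R$. Thus the real surfaces are invariant graphs $y=\cY^j(x,\theta,\alpha)$. Each is defined on an interval of $x$ containing $J_j$ and the \emph{layer} $|x-1|\le4\sqrt\eps$, and
\begin{equation}\label{slope}
\cY^j_x=Y^j_t/X^j_t=f'(X^j)+\eps DX^j_t/X^j_t=f'(x)+o(1).
\end{equation}
For $|\alpha|\le\alpha_*/2$, the derivatives of $\cY^j$ of any fixed order are polynomially bounded.

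\section{Exponentially Small Splitting and the Folds of Maximal Torus Canards}\label{sec:split}

In this section, we prove Theorem~\ref{thm:high}. Let $t_0=5\sqrt\eps$. We measure the splitting on the section $\Sigma=\{x=X^a(t_0,\theta)\}$, which lies in the layer, by
\[
G(\theta,\alpha)=(\cY^a-\cY^r)\big(X^a(t_0,\theta),\theta,\alpha\big).
\]
We first bound the splitting for complex $b$, then extract its linear part, and finally pass to arbitrary admissible pairs.

\subsection{An Upper Bound for Complex Amplitudes}

\begin{proposition}\label{prop:F}
There is a function $F(\theta,\alpha,b)$, periodic in $\theta$ and holomorphic for $|\im\theta|<1$, $|\alpha|<\alpha_*$, $|b|<b_*$, such that
\begin{equation}\label{Fbounds}
|F|\le C\ell\alpha_*,\qquad |F-\av F|\le C\ell\,|b|\,e^{-B/\eps}.
\end{equation}
For real arguments with $|\alpha|\le\alpha_*/2$, we have $G=\sqrt\eps\,\Xi_0F$, where $\Xi_0\asymp1$ has polynomially bounded derivatives.
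\end{proposition}

\begin{proof}
Let $\Gamma_0=t_0+\gamma([-\varpi,\varpi])$. For $\tau\in\Gamma_0$, we work on the set
\[
|t-\tau|\le4\sqrt\eps,\qquad |\im\theta+\log\rho(\im\tau)|\le4 .
\]
There $t\in\mathcal D^a\cap\mathcal D^r$, $u^j=\cO(\beta_1)$, and $\xi\ge\frac12\sqrt\eps$. Hence $|p|\asymp\sqrt\eps+|\sigma|$, and both $|p|$ and $m$ vary only by bounded factors. We apply Cauchy's inequality a fixed number of times, shrinking the two radii to $\sqrt\eps$ and $3$. We use \eqref{betas} without further mention.

\medskip\noindent
{\bf Step 1. The $y$-components.} Write $Y^j=\hat y+\frac b\nu\sin\theta+v^j$. Dropping the index $j$, we have
\[
v=(\eps D+p)u+N(u)-\tfrac b\nu\sin\theta,\qquad Dv=\alpha-R-u .
\]
Since $b_*/\nu\le\omega\beta$ and $\sin\theta=\cO(m)$, the first identity gives $v=\cO(\omega\beta_1)$ and $\av v=\cO(|p|\beta_2)$. Thus $v_t=\cO(\Omega\beta_1)$. The second identity now gives $v_\theta=\cO(\sqrt\eps\beta_1)$ and $\av v'=\cO(\beta_2)$. So $v-\av v=\cO(\sqrt\eps\beta_1)$, and the bound on $v_t$ improves to $\cO(\beta_1)$. In summary,
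\[
v=\cO(|p|\beta_1),\qquad \av v=\cO(|p|\beta_2),\qquad Y_t=pw+\cO(\eps+\beta_1),\qquad Y_{tt}=\cO(1).
\]

\noindent
{\bf Step 2. Comparison at equal values of $y$.} By Step 1, the equation $Y^r(t+\eta,\theta)=Y^a(t,\theta)$ has a unique solution $\eta(t,\theta)=\cO(\beta_1)$, and it is holomorphic. Let $\Delta=X^r(t+\eta,\theta)-X^a(t,\theta)$. Taylor expansion gives
\[
pw\,\eta=v^a-v^r+\cO(\eps\beta_1+\beta_1^2),\qquad
\Delta=w\eta+u^r-u^a+\cO(\eps\beta_1+\beta_1^2/\sqrt\eps).
\]
Therefore $\Delta=\cO(\beta_1)$ and $\av\Delta=\cO(\beta_2)$.

Applying $D$ to the equation for $\eta$ gives $Y_t^r\,D\eta=\Delta$. Here and below, $X^r_t$ and $Y^r_t$ are evaluated at $(t+\eta,\theta)$. Hence
\[
D\Delta=\Big(-\frac Q\eps+\frac{X^r_t}{Y^r_t}\Big)\Delta,\qquad
Q=\int_0^1f'(X^a+\lambda\Delta)\,d\lambda=p+x_0(2u^a+\Delta)+\cO(\eps+\beta_1^2).
\]
Also, $X^r_t/Y^r_t=p^{-1}(1+\cO(\ell^{-2}))$. It follows that $\Psi=pw\Delta$ satisfies $D\Psi=(-p/\eps+g)\Psi$, where
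\[
g=\frac{p-Q}\eps+\frac{X^r_t}{Y^r_t}-\frac1p,\qquad |g|\le\frac{C}{\ell^2\sqrt\eps},\qquad
|\av g|\le C\Big(1+\frac{m^2}{\omega\ell^2}+\frac1{\ell^2|p|}\Big).
\]
By \eqref{weights}, $\int_{\Gamma_0}|\av g|\,|dt|\le C$.

\medskip\noindent
{\bf Step 3. Fourier coefficients.} We solve $DH=g$ along $\Gamma_0$ by the formula defining $\cJ$. The base point is now the upper end of $\Gamma_0$ for $k>0$, the point $t_0$ for $k=0$, and the lower end for $k<0$. Then $|H_0|\le C$ and $H_0(t_0)=0$. For $k\ne0$, \eqref{weights} gives $|H_k|\rho^k\le C\ell^{-2}e^{-3|k|}$. Thus, for $|\im\theta+\log\rho|\le2$, the function $H$ is bounded on $\Gamma_0$, and $H(t_0,\theta)=\cO(\ell^{-2})$.

Since $D$ annihilates $\Psi e^{-P/\eps-H}$, there are constants $K_k(\alpha,b)$ with
\begin{equation}\label{K}
\Psi e^{-P/\eps-H}=\sum_kK_ke^{ik(\theta-\nu t)},\qquad t\in\Gamma_0 .
\end{equation}
At the upper end, $\re P\ge\re P(t_*)$ by \eqref{rep}. So for $k\ge1$,
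\[
|K_k|\,\big(e^{\nu\sigma_*}\rho(\sigma_*)\big)^ke^{2k}\le C\omega\beta\,m(\sigma_*)\,e^{-\re P(t_*)/\eps}.
\]
By \eqref{weights}, $e^{\nu\sigma_*}\rho(\sigma_*)\ge1$ and $m/\rho\le C\Omega$. Moreover, $\omega\Omega\beta=\sqrt\eps\,\ell b_*$. Using the lower end for $k\le-1$, we conclude that
\[
|K_k|\le C\sqrt\eps\,\ell\,b_*\,e^{-B/\eps}e^{-2|k|}\qquad(k\ne0).
\]
Note that $b_*e^{-B/\eps}\le\alpha_*\Omega^{5/2}e^{-c\Omega^2}\le C\alpha_*$. At $t_0$, we have $\av\Psi=\cO(\sqrt\eps\ell\alpha_*)$. Multiplying \eqref{K} by $e^H$ and averaging there gives $|K_0|\le C\sqrt\eps\ell\alpha_*$.

Let $F$ be $-\eps^{-1/2}$ times the series \eqref{K} at $t=t_0$. It is independent of $\theta$ when $b=0$, so \eqref{Fbounds} follows from the Schwarz lemma in $b$. For real arguments, $H(t_0,\theta)$ is real, and $G=\cY^r(X^a+\Delta)-\cY^r(X^a)=\bar q\Delta$. Here $\bar q$ is an average of $\cY^r_x$, and $\bar q=p(t_0)(1+o(1))$ by Step 1. We take $\Xi_0=-\bar q\,e^{P/\eps+H}/(pw)$ at $t_0$; its derivatives are bounded by Cauchy's inequality.
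\end{proof}

\subsection{The Melnikov Integral at the Resonance}

Let $\alpha_1=\alpha_*\ell^{-2}$ and $b_1=b_*\ell^{-4}$. The parameter $\mu$ of Theorem~\ref{thm:high} equals $\ell b/b_1$.

\begin{proposition}\label{prop:A}
For real $|\alpha|\le\alpha_1$ and $0<b\le b_1/2$,
\begin{equation}\label{Gfactor}
G=\sqrt\eps\,\Xi\cdot(\alpha-\cA(\theta)),\qquad |\cA|\le C\alpha_1/\ell,\qquad \|\cA-\av\cA\|_{C^3}\le C\ell be^{-B/\eps},
\end{equation}
where $\Xi\asymp1$ has polynomially bounded derivatives. If $\varpi=\omega$, then $1-\eps/8+\cA$ satisfies \eqref{main}, with $a_0$ as in Theorem~\ref{thm:high}.
\end{proposition}

\begin{proof}
{\bf Step 1. The unforced canard.} Let $b=0$ and let $\alpha$ be real with $|\alpha|\le\eps^{3/2}$. Let $\partial$ be $\partial_\alpha$ or $\partial_b$, and correspondingly let $\chi$ be $1$ or $\cos\theta$. The Wronskian $Z^j=X^j_t\,\partial Y^j-Y^j_t\,\partial X^j$ is polynomially bounded away from the boundary of $\mathcal D^j$. It satisfies
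\begin{equation}\label{wronski}
DZ^j=-\eps^{-1}f'(X^j)Z^j+\chi X^j_t,\qquad \partial\cY^j=Z^j/X^j_t .
\end{equation}
Take $\partial=\partial_\alpha$, and integrate from $t=-c$ for $j=a$ and from $t=c$ for $j=r$. Since $f'(X^j)=p+\cO(\eps)$, we find $\partial_\alpha\cY^a\asymp\sqrt\eps$ and $-\partial_\alpha\cY^r\asymp\sqrt\eps$ in the layer.

At $\alpha=0$ and $x=1$, both graphs equal $f(1)+\eps\hat x'(0)+\cO(\ell\eps^{5/2})$, by Proposition~\ref{prop:man}. So they meet for some $\bar\alpha=\cO(\ell\eps^2)$. They are orbits of a planar system, and hence they then coincide: $X^r(t+\bar\eta)=X^a(t)$ with a real $\bar\eta=\cO(\ell^2\eps^2)$. The two functions continue each other holomorphically and define a solution $\bar X=\hat x+\cO(\ell^2\eps^2)$. We have also shown that $F(\theta,\bar\alpha,0)=0$ and $F_\alpha(\theta,\bar\alpha,0)\asymp1$.

\medskip\noindent
{\bf Step 2. The zeros of $F$.} For complex $|\alpha|\le\alpha_1$ and $|b|\le b_1$, \eqref{Fbounds} and Cauchy's inequality give
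\[
F_\alpha=F_\alpha(\theta,\bar\alpha,0)+\cO(1/\ell),\qquad F(\theta,\bar\alpha,b)=\cO(\alpha_1/\ell).
\]
So $F$ has a unique zero $\alpha=\cA(\theta,b)=\cO(\alpha_1/\ell)$, which is holomorphic in $(\theta,b)$. Moreover,
\[
|\cA(\theta,b)-\cA(\theta',b)|\le C\,|F(\theta,\cA(\theta',b),b)|\le C\ell|b|e^{-B/\eps}.
\]
This proves \eqref{Gfactor}. The function $\cA_b(\theta,0)$ has mean zero, as Step 3 will show. Taylor's formula on the disc $|b|\le b_1$ therefore gives, for $|\im\theta|<1$,
\begin{equation}\label{taylor}
\cA-\av\cA=b\,\cA_b(\theta,0)+\cO\big(\mu be^{-B/\eps}\big),\qquad \av\cA=\bar\alpha+\cO(\mu^2\eps/\omega).
\end{equation}

\noindent
{\bf Step 3. The linear term.} Let $\varpi=\omega$ and $(\alpha,b)=(\bar\alpha,0)$. Write $Z^j=Z^j_0(t)$ for $\partial=\partial_\alpha$. For $\partial=\partial_b$, let $\frac12Z^j_1(t)$ be the coefficient of $e^{i\theta}$ in $Z^j$, so that $Z^j=\re(Z_1^je^{i\theta})$ for real arguments. For $k=0,1$, put
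\[
E_k(t)=\exp\Big(\frac1\eps\int_0^tf'(\bar X)+ik\nu t\Big)=\exp\Big(-\frac{P_k(t)}\eps+\int_0^tp'h+\cO(\ell^2\eps)\Big).
\]
By \eqref{wronski}, the functions $E_k(t)Z^a_k(t)$ and $E_k(t)Z_k^r(t+\bar\eta)$ both have derivative $E_k\bar X'$. So their difference is a constant $\mathcal M_k$ near $\gamma([-\omega,\omega])$, and
\begin{equation}\label{Ab}
\cA_b(\theta,0)=-\frac{G_b}{G_\alpha}=-\re\Big(\frac{\mathcal M_1}{\mathcal M_0}\,e^{i(\theta-\nu t_0)}\Big).
\end{equation}

We evaluate $\mathcal M_1$ at $t_*$. Integrating horizontally,
\[
\mathcal M_1=\int_{t_*-c}^{t_*+c}E_1\bar X'\,dt+E_1(t_*-c)Z^a_1(t_*-c)-E_1(t_*+c)Z^r_1(t_*+c+\bar\eta).
\]
Here $P_1'(t_*)=0$, and $\re P_1(t_*+\lambda)\ge A(\omega)+c\lambda^2$ on the segment by \eqref{rep}. So the last two terms are $\cO(e^{-(A+c)/\eps})$. We have $w(t_*)=-1/(1+x_*)$ and $P_1''(t_*)=2x_*/(1+x_*)$. Laplace's method gives
\[
\mathcal M_1=-\sqrt{\frac{\pi\eps}{x_*(1+x_*)}}\ \exp\Big(-\frac{P_1(t_*)}\eps+\int_0^{t_*}p'h\Big)\big(1+\cO(\sqrt\eps)\big).
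\]
The same calculation at $t=0$ gives $\mathcal M_0=-\sqrt{\pi\eps/2}\,(1+\cO(\sqrt\eps))$.

Integration by parts shows that $\int_0^{t_*}p'h=-\int_0^{t_*}(p+i\omega)h'$. After the substitution $x=x_0(t)$, this is the integral in \eqref{Lambda}. Hence
\[
|\mathcal M_1/\mathcal M_0|=\Lambda(\omega)e^{-A(\omega)/\eps}\big(1+\cO(\sqrt\eps)\big).
\]
Now \eqref{taylor}, \eqref{Ab} and Cauchy's inequality in $\theta$ give \eqref{main}.
\end{proof}

\subsection{From the Holomorphic Manifolds to Admissible Pairs}

From here on all variables are real, and $0<b\le b_1/2$. For $|\alpha|\le\alpha_1$, we use coordinates $(t,\theta,\zeta)$ defined by $x=X(t,\theta)$ and $y=Y(t,\theta)+\zeta/X_t$. Here $(X,Y)=(X^j,Y^j)$, and $t$ ranges over an interval that covers $J_j$ and the layer. System \eqref{fvdp} becomes
\begin{equation}\label{normal}
\dot t=1+\frac{\zeta}{\eps X_t^2},\qquad \eps\dot\zeta=-f'(X)\zeta+\frac{X_{tt}}{X_t^3}\zeta^2,\qquad\dot\theta=\nu .
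\end{equation}
Let $\varphi=\theta-\nu t$.

\begin{lemma}\label{lem:transport}
Let $k\in\{2,3\}$ and $\kappa>0$, and suppose that $\kappa e^{P/\eps}\le\exp(-\eps^{-2/3})$ on an interval $T$. Consider a closed curve $t=t_1(\varphi,\alpha)\in T$, $\zeta=\zeta_1(\varphi,\alpha)$. Assume that $t_1$ is polynomially bounded in $C^k$, and that the derivatives of $\zeta_1$ of orders $0$ to $k$ are bounded by $\kappa e^{P(t_1)/\eps}$. Then the orbits through the curve form a graph $\zeta=\zeta(t,\theta,\alpha)$ over $T\times\mathbb S^1$, whose derivatives of orders $0$ to $k$ are bounded by $\kappa\exp(P(t)/\eps+C/\sqrt\eps)$.
\end{lemma}

\begin{proof}
The function $\Theta(t,\varphi,\alpha)=-\eps^{-1}\int_0^tf'(X(\tau,\varphi+\nu\tau))\,d\tau$ equals $P/\eps+\cO(\eps^{-1/2})$, and its derivatives are polynomially bounded. Put $\zeta=\kappa\exp(\Theta+C_1/\sqrt\eps)\tilde\zeta$, with $C_1$ so large that $\|\tilde\zeta\|_{C^k}\le1$ on the curve. This removes the linear term in \eqref{normal}, so both $d\varphi/dt$ and $d\tilde\zeta/dt$ contain a factor $\zeta$. On $|\tilde\zeta|\le2$, they are therefore $\cO(\exp(-\frac12\eps^{-2/3}))$ in $C^k$. The flow in $(\varphi,\tilde\zeta)$ differs from the identity by the same order in $C^k$, jointly in $\alpha$ and the initial and final values of $t$. The lemma follows.
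\end{proof}

\begin{lemma}\label{lem:compare}
Let $|\alpha|\le\alpha_1$. The flow continues each member of an admissible pair to a graph $y=\tilde\cY^j(x,\theta,\alpha)$ that reaches from $x_j$ across the layer. The difference $\tilde\cY^j-\cY^j$ is $\cO(\exp(-\frac12\eps^{-2/3}))$ in $C^2$, and in the layer it is $\cO(e^{-V(x_j)/\eps})$ in $C^2$. If $\|W^j\|_{C^4}\le C(1+b)$, both bounds hold in $C^3$.
\end{lemma}

\begin{proof}
Let $|\alpha'|\le\alpha_1$ and $z=y-\cY^j(x,\theta,\alpha')$. Along any orbit of \eqref{fvdp}, with any value of $\alpha$,
\begin{equation}\label{z}
\dot z=-\eps^{-1}\cY^j_x\,z+\alpha-\alpha'.
\end{equation}
By \eqref{slope}, $\cY^a_x\asymp1$ over $J_a$ and $-\cY^r_x\asymp1$ over $J_r$. On $S^\eps_j$, $z$ is bounded and $|\dot x|\le M(1+b)\le C\eps^{-1/4}$. So an orbit through a point of $S^\eps_j$ with $|x-x_j|\le c$ stays on $S^\eps_j$ for a time $c\eps^{1/4}$ in both directions. We integrate \eqref{z} from the past for $j=a$, and from the future for $j=r$. At all such points, this gives
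\begin{equation}\label{zsign}
z=k_j(\alpha-\alpha')+\cO\big(\exp(-c\eps^{-3/4})\big),\qquad k_a\asymp\eps,\quad -k_r\asymp\eps .
\end{equation}

Take $\alpha'=\alpha$. As a function of $(x,\theta,\alpha/\alpha_1)$ on $S_j^\eps$, $z$ is polynomially bounded in $C^{k+1}$, where $k=2$, or $k=3$ under the additional hypothesis. The interpolation inequality $\|z\|_{C^k}\le C\|z\|_{C^0}^{1/(k+1)}\|z\|_{C^{k+1}}^{k/(k+1)}$ shows that it is $\cO(\exp(-c\eps^{-3/4}))$ in $C^k$.

Now choose a constant $t_1$ such that $x_0(t_1)$ is slightly farther from the fold than $x_j$. Apply Lemma~\ref{lem:transport} to the curve $S^\eps_j\cap\{t=t_1\}$, with $\kappa=\exp(-P(t_1)/\eps-\eps^{-2/3})$. Since $P(t_1)>V(x_j)$, the assertions follow.
\end{proof}

Define $\tilde G$ in the same way as $G$, on the same section $\Sigma$, with $\tilde\cY^j$ in place of $\cY^j$.

\begin{lemma}\label{lem:count}
For $|\alpha|\le\alpha_1$, the primary maximal canards correspond bijectively to the zeros of $\tilde G(\cdot,\alpha)$. If this function has no zeros, or if $|\alpha|>\alpha_1$, then there are no maximal canards.
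\end{lemma}

\begin{proof}
Let $|\alpha|\le\alpha_1$. On each graph $\tilde\cY^j$, we have $\dot t=1+o(1)$ and $x=x_0(t)+o(\sqrt\eps)$. So a zero of $\tilde G$ gives a primary maximal canard, which crosses $\Sigma$ exactly once. Conversely, a maximal canard lies on $\tilde\cY^a$ until it first reaches $x=1-4\sqrt\eps$. It lies on $\tilde\cY^r$ from its last visit to $x=1+4\sqrt\eps$ onward. If it is primary, that last visit comes first, and so it crosses $\Sigma$ on both graphs.

Suppose that $\tilde G>0$ for all $\theta$, and consider the subset of the slab
\[
\mathcal R=\{x\ge X^a(t_0,\theta),\ y\ge\tilde\cY^a\}\cup\{x\le X^a(t_0,\theta),\ y>\tilde\cY^r\}.
\]
Orbits cannot cross the invariant graphs. On the part of $\Sigma$ between the graphs, $\zeta=\cO(\sqrt\eps\alpha_1)=o(\eps)$ in the coordinates with $j=a$. There $\dot t>0$ by \eqref{normal}, and the flow enters $\mathcal R$. So no orbit leaves $\mathcal R$ within the slab. A maximal canard would start in $\mathcal R$ and end outside it, and hence there is none.

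For $\alpha>\alpha_1$, we build $\mathcal R$ from the graphs $\cY^j$ and the section $\Sigma$ at $\alpha'=\alpha_1/2$, where $G>0$ by \eqref{Gfactor}. By \eqref{z}, orbits cross these graphs only upward. The equation for $\dot t$ in \eqref{normal} still holds, because it does not involve $\dot y$. By \eqref{zsign}, a maximal canard would again start in $\mathcal R$ and end outside it. The cases $\tilde G<0$ and $\alpha<-\alpha_1$ follow by reversing the inequalities in $y$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:high}}

Let $\varpi=\omega$ and $V_0=\min(V(x_a),V(x_r))$. By \eqref{Gfactor} and Lemma~\ref{lem:compare},
\[
\tilde G/(\sqrt\eps\,\Xi)=\alpha-\cA(\theta)+\cO(\eps^{-C}e^{-V_0/\eps})\quad\text{in }C^2,\qquad |\alpha|\le\alpha_1 .
\]
So the zeros of $\tilde G$ form a graph $\alpha=\tilde\cA(\theta)$ with $\|\tilde\cA-\cA\|_{C^2}\le\eps^{-C}e^{-V_0/\eps}$. Because $V_0>A(\omega_1)$ and $b\ge\eps^M$, this error is smaller than $\sqrt\eps\,be^{-A(\omega)/\eps}$. By Lemma~\ref{lem:count}, the canard function is $\mathfrak a=1-\eps/8+\tilde\cA$, and there are no maximal canards for $a$ outside its range. Proposition~\ref{prop:A} gives \eqref{main} and the estimate for $a_0$. This proves Theorem~\ref{thm:high}.\qed

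\section{Dependence on the Manifolds at and above the Critical Frequency}\label{sec:beyond}

In this section, we prove Theorem~\ref{thm:beyond} by modifying the repelling member of a given pair.

Since $A(\omega)\ge4/3$, we can fix $\varpi\in(0,\omega)$ with $B_0<B<4/3$. Choose intervals $J_j'$ that contain $J_j$ in their interiors, and interior points $x_j'$ of $J_j'$ that lie farther from the fold than $J_j$ and satisfy $V(x_j')>B$. We take the constants $I_j$ large enough for these intervals. Fenichel's theorem gives an admissible pair over the $J_j'$ which is bounded in $C^4$. We apply Lemma~\ref{lem:compare} to it, with $x_j'$ in place of $x_j$. Put
\[
G_\psi=\sqrt\eps\,\Xi\cdot\big(\alpha-\av\cA-e^{-B_0/\eps}\psi(\theta)\big).
\]
By that lemma and \eqref{Gfactor}, $\tilde G-G_\psi=\cO(\eps^{-C}e^{-B_0/\eps})$ in $C^3$.

Let $\chi(\alpha/\alpha_1)$ be a smooth cutoff which equals $1$ for $|\alpha|\le\alpha_1/2$ and vanishes near $|\alpha|=\alpha_1$. In $\Sigma$, consider the closed curve
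\[
y=\tilde\cY^r+\chi\cdot(\tilde G-G_\psi).
\]
In the coordinates with $j=r$, its $t$-component $t_1(\theta)$ solves $X^r(t_1,\theta)=X^a(t_0,\theta)$. Differentiating in $\theta$ gives
\[
X^r_t\,(1-\nu t_1')=X^a_t+DX^r-DX^a=X^a_t-G/\eps .
\]
Since $G=o(\eps)$, we have $d\varphi/d\theta=1+o(1)$ along the curve. So the curve can be parametrized by $\varphi$, with polynomially bounded derivatives.

Because $V\le B_0-c$ on $J_r$, Lemma~\ref{lem:transport} applies with $k=3$ and $\kappa=\eps^{-C}e^{-B_0/\eps}$, on an interval covering $J_r$ and the layer. It yields an invariant graph over $J_r$. This graph and the original $S^\eps_r$ are both closer to $\cY^r$ in $C^3$ than any power of $\eps$, and they agree where $\chi=0$. We use the new graph for $|\alpha|\le\alpha_1$, and the original one for all other $\alpha$. Together with $S^\eps_a$, this gives an admissible pair over $J_a$ and $J_r$ if $M$ is large enough.

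The splitting of the new pair on $\Sigma$ is $(1-\chi)\tilde G+\chi G_\psi$. Since $\av\cA=o(\alpha_1)$, it vanishes exactly when $\alpha=\av\cA+e^{-B_0/\eps}\psi(\theta)$. By Lemma~\ref{lem:count}, the canard function is $a_0+e^{-B_0/\eps}\psi$ with $a_0=1-\eps/8+\av\cA$. This proves Theorem~\ref{thm:beyond}.\qed

\section{Conclusions and Discussion}\label{sec:disc}

The width of the canard interval of \eqref{fvdp} is decided by two exponents. The resonance at $x_*=\sqrt{1-i\omega}$ produces a splitting with exponent $A(\omega)$. The finite length of the repelling branch leaves the repelling manifold undetermined at every exponent below $4/3$ that lies beyond the piece on which it is prescribed. For $A(\omega)<4/3$, the first effect can be resolved, and \eqref{folds} describes the folds from the regime of folded singularities into that of torus canards, as the continuation observed in \cite{Burke} suggests. For $A(\omega)\ge4/3$, no such formula holds for all admissible pairs.

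Three questions remain open. First, we do not claim that the amplitude bound $\eps^{-1/4}$, or the powers of $\ell$, are optimal. Second, Theorem~\ref{thm:high} confines the secondary canards to $[a_-,a_+]$, but it does not count them. Third, our construction uses the explicit geometry of $P$. For the analytic members of the class studied in \cite{WVK}, we expect a similar resonance to determine the exponent, but we have not proved this.

\end{document}
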